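\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Integrally split links and finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golla and Marengon proved that, for each $n\geq3$, an integer homology sphere can split a $2$-component link in $S^{n+1}$ which no $n$-sphere splits. We give a short proof, by counting homomorphisms from the link group to a finite group. The same count extends from $S^4$ to all higher dimensions their theorem on infinite families of links and homology spheres in which each link is split by exactly one of the homology spheres.
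\end{abstract}

\maketitle

\section{Introduction}

Throughout, knots and links in $S^{n+1}$ are smooth, with components diffeomorphic to $S^{n-1}$. Let $Z$ be a closed connected $n$-manifold. In the terminology of Golla and Marengon \cite{GM}, a $2$-component link $L$ is \emph{smoothly} (resp.\ \emph{topologically}) \emph{split by $Z$} when some smooth (resp.\ locally flat) copy of $Z$ in $S^{n+1}\setminus L$ has one component of $L$ on each side. It is \emph{integrally split} when $Z$ can be chosen to be an integer homology sphere.

Kronheimer asked whether an integrally split link in $S^4$ has to be split by $S^3$. The main theorem of \cite{GM} gives a negative answer in this and all higher dimensions. The purpose of this note is to prove it more simply.

\begin{theorem}[Golla--Marengon]\label{t:main}
Let $n\geq3$. Some $2$-component link in $S^{n+1}$ is smoothly split by an integer homology $n$-sphere and is not topologically split by $S^n$.
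\end{theorem}

The original proof, which is the only one we know of, obtains an open book on $S^{n+1}$ from a branched cover and takes two push-offs of the binding. It then identifies the double cover branched along this link with a mapping torus. A hypothetical splitting sphere is lifted to that cover, and again to an infinite cyclic cover, where it yields an impossible degree-one map.

Our argument stays in the link complement. Twist spinning the trefoil gives a knot $K$ which bounds a homology ball. The boundary of a thin neighbourhood of this ball separates $K$ from a parallel copy $K'$. If $G$ is the group of $K$, then the group of $K\cup K'$ is $G*\Z$, whereas a splitting sphere would make it $G*G$. These two groups have different numbers of homomorphisms to $\SL_2(\F_5)$.

The count applies to other splitting manifolds at no extra cost.

\begin{theorem}\label{t:obstruction}
Let $n\geq3$, let $A$ be a finite group, and let $K\subset S^{n+1}$ be a knot whose group has a homomorphism to $A$ with non-abelian image. If the link formed by two parallel copies of $K$ is topologically split by $Z$, then there is a non-trivial homomorphism $\pi_1(Z)\to A$.
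\end{theorem}

Varying $A$ gives the next result. The case $n=3$ is \cite[Theorem~1.2]{GM}, proved there with incompressible surfaces and Rong's work on degree-one maps of Seifert manifolds \cite{Rong}. For $n\geq4$ it appears to be new.

\begin{theorem}\label{t:family}
Let $n\geq3$. There are infinite sequences of $2$-component links in $S^{n+1}$ and of integer homology $n$-spheres such that the $k$-th link is smoothly split by the $k$-th homology sphere, and is not topologically split by the $\ell$-th one for any $\ell\neq k$.
\end{theorem}

The idea of splitting two parallel knots by the double of a homology ball is taken from \cite{GM}; our contribution is the obstruction, which also makes the open book unnecessary. Twist spinning is due to Zeeman \cite{Zeeman}, whose work is an input to \cite{GM} as well, and iterated twist spins were studied by Goldsmith and Kauffman \cite{GK}. Studying knot groups through their representations in finite groups is classical \cite{Fox}. So is the fact that the group of a split link is a free product; see \cite[Section~14.11]{Hillman} for a stable converse in $S^4$. Recently Nersisyan \cite{Nersisyan} used the fundamental group of the complement to show that certain links of Mazur manifolds in $S^4$ are not split.

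Since our obstruction sees only fundamental groups, it does not replace the smooth obstruction of \cite[Theorem~1.3]{GM}, and it leaves us with a question.

\begin{question}
Suppose that an integer homology sphere $Y$ splits a link $L\subset S^4$, and that $\pi_1(Y)\to\pi_1(S^4\setminus L)$ is trivial. Must $L$ be topologically split by $S^3$?
\end{question}

\subsection*{Organisation}
Section~\ref{s:construction} builds the links, and Section~\ref{s:obstruction} proves Theorems~\ref{t:obstruction} and~\ref{t:main}. Section~\ref{s:family}, which Theorem~\ref{t:main} does not need, proves Theorem~\ref{t:family}. The appendix verifies the two standard properties of twist spinning that we use.

\section{The construction}\label{s:construction}

Here we produce knots that bound homology balls, and take two parallel copies of each. For a knot $J$, write $G(J)$ for the fundamental group of its complement and $X_p(J)$ for the $p$-fold cyclic cover of the complement. A space is \emph{acyclic}, or a \emph{homology circle}, if it has the integer homology of a point, or of a circle.

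The following facts go back to Zeeman \cite{Zeeman}. A direct proof is in Appendix~\ref{a:spin}.

\begin{proposition}\label{p:spin}
Let $m\geq3$ and $p\geq1$, let $J\subset S^m$ be a knot with meridian $\mu$, and let $K\subset S^{m+1}$ be its $p$-twist spin.
\begin{enumerate}
\item[(a)] $G(K)$ is the quotient of $G(J)$ obtained by making $\mu^p$ central, and $\mu$ becomes a meridian of $K$.
\item[(b)] $K$ bounds a compact smooth hypersurface $V\subset S^{m+1}$ which is homotopy equivalent to $X_p(J)$ with a $2$-cell attached along a lift of $\mu^p$.
\end{enumerate}
\end{proposition}

Fix $n\geq3$ and a prime $p\geq5$; the value $p=5$ is enough for Theorem~\ref{t:main}. Let $K_p\subset S^{n+1}$ be the result of $p$-twist spinning the trefoil $n-2$ times.

\begin{proposition}\label{p:knot}
The group $G(K_p)$ has a homomorphism to $\SL_2(\F_p)$ with non-abelian image, and $K_p$ bounds a compact acyclic smooth hypersurface $V_p$.
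\end{proposition}

\begin{proof}
The trefoil group is $\langle a,b\mid aba=bab\rangle$, with meridian $a$. By Proposition~\ref{p:spin}(a), $G(K_p)$ is obtained from it by making $a^p$ central. The non-commuting matrices
\[
a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\-1&1\end{pmatrix}
\]
satisfy $aba=bab$ and $a^p=1$ in $\SL_2(\F_p)$. This proves the first claim.

For the second, take $J$, $K$ and $V$ as in Proposition~\ref{p:spin}, and suppose that $X_p(J)$ is a homology circle. The lift of $\mu^p$ generates its first homology, because it maps to a generator of the image $p\Z$ of $H_1(X_p(J))$ in $H_1(S^m\setminus J)=\Z$. Hence $V$ is acyclic, and so is $S^{m+1}\setminus V$ by Alexander duality. Now $X_p(K)$ consists of $p$ copies of $S^{m+1}\setminus V$ joined in a cycle along $p$ copies of the interior of $V$. By Mayer--Vietoris it is again a homology circle, so the argument can be repeated.

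The induction starts because the $p$-fold cyclic branched cover of the trefoil is a homology sphere: it is the Poincar\'e sphere for $p=5$, and the Brieskorn sphere $\Sigma(2,3,p)$ in general \cite{Milnor}. Thus $X_p$ of the trefoil, being a knot complement in it, is a homology circle.
\end{proof}

Choose a tubular neighbourhood $K_p\times D^2$ which meets $V_p$ in $K_p\times[0,1]$, and set
\[
L_p=K_p\times\{0,-\tfrac12\}.
\]

\begin{proposition}\label{p:split}
The double $Y_p$ of $V_p$ is an integer homology sphere, and it smoothly splits $L_p$.
\end{proposition}

\begin{proof}
The double consists of two acyclic manifolds glued along $S^{n-1}$, so it is a homology sphere by Mayer--Vietoris. It is the boundary of a thin smooth regular neighbourhood of $V_p$. Such a neighbourhood contains $K_p\times\{0\}$ in its interior and misses $K_p\times\{-\frac12\}$.
\end{proof}

\section{The obstruction}\label{s:obstruction}

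We now count the homomorphisms from the link group to $A$ in two ways. For a path-connected space $U$, let $h(U)$ be the number of homomorphisms $\pi_1(U)\to A$.

\begin{proof}[Proof of Theorem~\ref{t:obstruction}]
Write the link as $L=K\cup K'$, the product of $K$ with two points in a tubular neighbourhood $K\times D^2$. The two components are isotopic, so we can put
\[
N=h(S^{n+1}\setminus K)=h(S^{n+1}\setminus K').
\]
This number is finite, as $G(K)$ is finitely generated. Exactly $|A|$ homomorphisms factor through the abelianisation $\Z$ of $G(K)$, and by hypothesis there is another one. So $N>|A|$.

The complement of $L$ is the exterior of $K$ glued along $K\times S^1$ to the product of $K$ with a twice-punctured disc. The sphere $K$ is simply connected, and the fundamental group of the punctured disc is freely generated by its boundary and one further loop. Van Kampen's theorem therefore gives $\pi_1(S^{n+1}\setminus L)\cong G(K)*\Z$, whence
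\begin{equation}\label{e:first}
h(S^{n+1}\setminus L)=N\cdot|A|.
\end{equation}

Suppose that $Z$ splits $L$ and that every homomorphism $\pi_1(Z)\to A$ is trivial. A two-sided locally flat hypersurface is bicollared \cite{Brown}. So $S^{n+1}$ is the union of connected open sets $W\supset K$ and $W'\supset K'$ whose intersection is a copy of $Z\times\R$ disjoint from $L$. Let $U$ be $W$ or $W\setminus K$, and let $U'$ be $W'$ or $W'\setminus K'$. Any two homomorphisms $\pi_1(U)\to A$ and $\pi_1(U')\to A$ agree on $\pi_1(Z)$, so van Kampen's theorem gives $h(U\cup U')=h(U)\,h(U')$. The union $W\cup W'$ is simply connected, so $h(W)=h(W')=1$. The two mixed choices then give $h(W\setminus K)=h(W'\setminus K')=N$, and the last choice gives
\begin{equation}\label{e:second}
h(S^{n+1}\setminus L)=N^2.
\end{equation}
Since $N>|A|$, equations \eqref{e:first} and \eqref{e:second} contradict each other.
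\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The link $L_5$ is smoothly split by the integer homology sphere $Y_5$, by Proposition~\ref{p:split}. By Proposition~\ref{p:knot}, Theorem~\ref{t:obstruction} applies to it with $A=\SL_2(\F_5)$. As $\pi_1(S^n)$ is trivial, $L_5$ is not topologically split by $S^n$.
\end{proof}

\begin{remark}
For $Z=S^n$ one can count generators instead. By Grushko's theorem, the minimal number of generators is additive under free products, so a finitely generated group with $G*\Z\cong G*G$ is cyclic. Hence, for $n\geq3$, two parallel copies of any knot with non-cyclic group are not split by $S^n$. This covers the links used for Theorem~\ref{t:main} in \cite{GM}, whose components are fibred knots with non-simply-connected fibre.
\end{remark}

\section{Splitting by other homology spheres}\label{s:family}

To deduce Theorem~\ref{t:family}, we need finite groups to which $\pi_1(Y_q)$ has no non-trivial homomorphism.

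\begin{lemma}\label{l:coprime}
Let $q\geq5$ be a prime, and let $A$ be a finite group of order not divisible by $q$. Then every homomorphism $\pi_1(Y_q)\to A$ is trivial.
\end{lemma}

\begin{proof}
We have $\pi_1(Y_q)\cong\pi*\pi$ with $\pi=\pi_1(V_q)$, so it suffices to consider a homomorphism $\rho\colon\pi\to A$.

Let $J$ be the knot that is spun in the last step of the construction of $K_q$. By Proposition~\ref{p:spin}(b), $\pi$ is obtained from $H=\ker(G(J)\to\Z/q)$ by killing $a^q$. Since $G(J)=H\langle a\rangle$, the normal closures of $a^q$ in $H$ and in $G(J)$ coincide. Using Proposition~\ref{p:spin}(a), we conclude that $\pi$ is the kernel of
\[
\Gamma=\langle a,b\mid aba=bab,\ a^q=1\rangle\longrightarrow\Z/q,\qquad a,b\mapsto1.
\]
The element $c=(ab)^3$ is central in $\Gamma$ and maps to the generator $6$ of $\Z/q$. Choose $j$ with $6j\equiv-1\pmod q$. Then $ac^j$ and $bc^j$ lie in $\pi$, and together with $c$ they generate $\Gamma$. Hence $\pi$ is generated by $ac^j$, $bc^j$ and $c^q$.

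As $b$ is conjugate to $a$, we have $b^q=1$, so each of these three generators has central $q$-th power. Every element of $A$ is a power of its own $q$-th power, so $\rho(\pi)$ is abelian. But $H_1(V_q)=0$, and therefore $\rho$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:family}]
By Dirichlet's theorem on primes in arithmetic progressions, there are primes $5=p_1<p_2<\cdots$ with $p_k\equiv2\pmod{p_1\cdots p_{k-1}}$ for $k\geq2$. We take the links $L_{p_k}$ and the homology spheres $Y_{p_k}$. By Proposition~\ref{p:split}, $Y_{p_k}$ smoothly splits $L_{p_k}$.

The group $A=\SL_2(\F_{p_k})$ has order $(p_k-1)p_k(p_k+1)$. If $\ell<k$, this order is congruent to $6$ modulo $p_\ell$. If $\ell>k$, each of its three factors is smaller than $p_\ell$. In neither case does $p_\ell$ divide $|A|$, so every homomorphism $\pi_1(Y_{p_\ell})\to A$ is trivial by Lemma~\ref{l:coprime}. By Proposition~\ref{p:knot} and Theorem~\ref{t:obstruction}, $L_{p_k}$ is not topologically split by $Y_{p_\ell}$.
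\end{proof}

\appendix

\section{Twist spinning}\label{a:spin}

For completeness we recall Zeeman's construction and check Proposition~\ref{p:spin}. The argument is a shortened form of the one by Friedl and Orson \cite[Section~2]{FO}, who also prove Zeeman's theorem that twist spins are fibred. We do not need the fibration.

\begin{proof}[Proof of Proposition~\ref{p:spin}]
Let $B$ be the unit ball in $\C\times\R^{m-2}$, with points $x=(w,s)$ and circle action $z\cdot(w,s)=(zw,s)$. Deleting a small standard ball pair from $(S^m,J)$ leaves a pair $(B,\Delta)$, where $\Delta$ is a disc that agrees with $\{w=0\}$ near $\partial B$. The space $B\setminus\Delta$ is homotopy equivalent to $S^m\setminus J$.

Glue $B\times S^1$ to $\partial B\times D^2$ by $(x,z)\mapsto(z^p\cdot x,z)$. This map extends to a diffeomorphism of $B\times S^1$, so the result is $\partial(B\times D^2)=S^{m+1}$. The action fixes $\partial\Delta$ pointwise, and the \emph{$p$-twist spin} of $J$ is the sphere
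\[
K=(\Delta\times S^1)\cup(\partial\Delta\times D^2)\cong\partial(\Delta\times D^2).
\]

(a) The complement of $K$ is the union of $(B\setminus\Delta)\times S^1$ and $(\partial B\setminus\partial\Delta)\times D^2$. The first piece has fundamental group $G(J)\times\langle t\rangle$, and $\mu$ is a meridian of $K$. By van Kampen's theorem, adding the second piece kills the boundary of a disc $\{x_0\}\times D^2$. This boundary is the loop $z\mapsto(z^{-p}\cdot x_0,z)$, which represents $\mu^{-p}t$. Setting $t=\mu^p$ gives (a).

(b) As in the usual construction of Seifert hypersurfaces, extend $w/|w|$ from a neighbourhood of $\partial B$ to a smooth map $B\setminus\Delta\to S^1$ which is the angular coordinate in a tubular neighbourhood of $\Delta$. Multiplying by a suitable radial function gives a smooth $f\colon B\to\C$ with regular value $0$, with $f^{-1}(0)=\Delta$, and with $f=w$ near $\partial B$. Let $P$ be the disc $\{(w,s)\in\partial B: w\in[0,\infty)\}$, and put
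\[
V=\{(x,z)\in B\times S^1: z^pf(x)\in[0,\infty)\}\ \cup\ (P\times D^2).
\]
The two pieces match under the gluing, and are products in radial collars of the gluing locus. The function $z^pf(x)$ has $0$ as a regular value, and away from its zeros its argument has non-zero derivative in $z$. So $V$ is a compact smooth hypersurface with boundary $K$.

Finally, $V$ is homotopy equivalent to $V\setminus K$. The first piece of $V\setminus K$ is $\{(x,z): z^{-p}=f(x)/|f(x)|\}$, which is the $p$-fold cyclic cover of $B\setminus\Delta$. The second is $(\operatorname{int}P)\times D^2$, a thickened $2$-cell attached along $z\mapsto(z^{-p}\cdot x_0,z)$ with $x_0\in\operatorname{int}P$. Up to orientation, this loop is a lift of $\mu^p$.
\end{proof}

\begin{thebibliography}{Ner26}

\bibitem[Bro62]{Brown}
Morton Brown.
Locally flat imbeddings of topological manifolds.
\emph{Ann. of Math. (2)}, 75:331--341, 1962.

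\bibitem[FO15]{FO}
Stefan Friedl and Patrick Orson.
Twist spinning of knots and metabolizers of Blanchfield pairings.
\emph{Ann. Fac. Sci. Toulouse Math. (6)}, 24(5):1203--1218, 2015.

\bibitem[Fox62]{Fox}
Ralph H. Fox.
A quick trip through knot theory.
In \emph{Topology of 3-manifolds and related topics}, pages 120--167. Prentice-Hall, 1962.

\bibitem[GK78]{GK}
Deborah L. Goldsmith and Louis H. Kauffman.
Twist spinning revisited.
\emph{Trans. Amer. Math. Soc.}, 239:229--251, 1978.

\bibitem[GM25]{GM}
Marco Golla and Marco Marengon.
Splitting links by integer homology spheres.
\emph{Int. Math. Res. Not.}, 2025(20):rnaf309, 2025. arXiv:2403.00064.

\bibitem[Hil02]{Hillman}
Jonathan A. Hillman.
\emph{Four-manifolds, geometries and knots}, volume~5 of \emph{Geom. Topol. Monogr.}, 2002.

\bibitem[Mil75]{Milnor}
John Milnor.
On the 3-dimensional Brieskorn manifolds $M(p,q,r)$.
In \emph{Knots, groups, and 3-manifolds}, volume~84 of \emph{Ann. of Math. Studies}, pages 175--225. Princeton Univ. Press, 1975.

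\bibitem[Ner26]{Nersisyan}
Sergey Nersisyan.
Links of Mazur manifolds and exotica.
arXiv:2606.24220, 2026.

\bibitem[Ron95]{Rong}
Yongwu Rong.
Degree one maps of Seifert manifolds and a note on Seifert volume.
\emph{Topology Appl.}, 64(2):191--200, 1995.

\bibitem[Zee65]{Zeeman}
E. C. Zeeman.
Twisting spun knots.
\emph{Trans. Amer. Math. Soc.}, 115:471--495, 1965.

\end{thebibliography}

\end{document}
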